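\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\LARGE \bf Localized asymptotic patterns for slow \\[4pt]
diffusion with gradient absorption: \\[6pt]
a proof by comparison}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\centerline{\bf Abstract}

\medskip

{\small \noindent Lauren\c cot and V\'azquez proved that, for $p>2$ and
$1<q<p-1$, a non-negative and compactly supported solution to
$$
\partial_t u - \Delta_p u + |\nabla u|^q = 0
$$
in $\RR^N$ behaves for large times like $t^{-1/(q-1)}$ times an explicit
power of the distance to the complement of its final positivity set. We
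give a short proof of their theorem which consists of four applications
of the parabolic comparison principle. Three of them involve explicit
barriers. The fourth compares the solution with a rescaled and moving
copy of itself. No gradient estimate, integral estimate or theory of
first-order equations is used, and the initial condition need only be
continuous.}

\section{Introduction}\label{int}

When diffusion competes with absorption, it may happen that only one of
the two mechanisms is still visible after a long time. The usual way of
proving this has three stages: one derives estimates which make the
rescaled orbit compact, one passes to the limit in the equation, and one
proves a uniqueness theorem for the limit problem. This paper deals with
a case in which that programme can be replaced by a direct comparison,
namely the Cauchy problem
\begin{eqnarray}
\label{a1}
\LL u := \partial_t u - \Delta_p u + |\nabla u|^q & = & 0\,, \quad
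(t,x)\in Q:=(0,\infty)\times\RR^N\,,\\
\label{a2}
u(0) & = & u_0\,, \quad x\in\RR^N\,,
\end{eqnarray}
where $\Delta_p u:=\mbox{div}\,(|\nabla u|^{p-2}\nabla u)$, $N\ge 1$, and
$u_0$ is non-negative with compact support.

\subsection{Linear and nonlinear diffusion. Earlier results}

For $p=2$ and $q>1$ the diffusion is never negligible. The asymptotic
profile is Gaussian if $q>(N+2)/(N+1)$, and it is that of a very singular
solution if $1<q<(N+2)/(N+1)$, see \cite{BKL04}.

Slow diffusion, $p>2$, opens the additional range $1<q<p-1$. There,
Bartier and Lauren\c cot \cite{BtL08} showed that the support of $u$ stays
bounded and that $u$ decays like $t^{-1/(q-1)}$. Lauren\c cot and
V\'azquez \cite{LV07} then identified the limit of $t^{1/(q-1)}u(t)$. It
is the profile of a solution in separate variables to
$\partial_t h+|\nabla h|^q=0$, see Theorem~\ref{thmain} below. The
borderline case $q=p-1$ is treated in \cite{ILV11}.

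The proof in \cite{LV07} follows the three stages above. Compactness
comes from \cite{BtL08}, where gradient bounds are obtained by a Bernstein
argument for a regularized equation and are combined with the decay of
the $L^1$-norm. The passage to the limit uses the half-relaxed limits of
Barles and Perthame \cite{BlP88}. The limits are identified, after a
change of unknown, by Ishii's comparison theorem for eikonal equations
\cite{I87}. Half-relaxed limits also underlie the later results
\cite{La09,LS12} on the equation with a gradient source. We are not aware
of another proof of Theorem~\ref{thmain}.

\subsection{A proof by comparison}

We shall dispense with all these tools and trap $u$ between explicit
functions in separate variables, shifted in time. The obstacle to doing so
is that nothing is known about the boundary of the final positivity set,
which may even have isolated points. To place an upper barrier, one must
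know that $t^{1/(q-1)}u$ is small near \emph{every} point at which $u$
vanishes for all times. In \cite{LV07} this is supplied by the gradient
estimates. Here it follows from a two-point inequality
(Lemma~\ref{letwo}) with a proof of a few lines, which gives the decay
rate as well.

Several ingredients are borrowed. The stationary barrier of
Section~\ref{tm} is the one used for waiting times in
\cite[Section~5]{LV07}, following Knerr \cite{Kn77}. Our subsolution is a
sharp variant of that in \cite[Section~3]{LV07}, and comparison with
time-shifted functions in separate variables is familiar from the work of
Aronson and Peletier \cite{AP81}. Comparing $u$ with
$\lambda u(\lambda^{p-2}t,x)$ is the homogeneity argument of B\'enilan and
Crandall \cite{BC81}. For the $p$-Laplacian with a gradient source,
Attouchi \cite{At12} obtained the corresponding one-sided bound on
$\partial_t u$. The form of our inequality recalls the Hopf--Lax formula
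and the Harnack inequality of Li and Yau \cite{LY86}; see also
\cite{JL26} for Harnack inequalities derived from two-point comparisons.
What we add is the observation that the rescaling leaves a surplus of
absorption, and that this surplus is enough to pay for a translation at
constant speed.

\section{Preliminaries and main result}\label{pre}

Throughout the paper,
\begin{equation}\label{a3}
p>2\,,\quad 1<q<p-1\,,\quad u_0\in\mathcal C(\RR^N)\,,\quad u_0\ge 0\,,
\quad u_0=0 \;\mbox{ outside }\; B(0,R_0)
\end{equation}
for some $R_0>0$, and we put
$$
\alpha:=\frac1{q-1}\,,\qquad \beta:=\frac q{q-1}=\alpha+1\,,\qquad
k:=p-1-q>0\,,\qquad c:=\frac{q-1}{q^{\beta}}\,.
$$
We denote by $u$ a bounded, continuous and non-negative function on
$[0,\infty)\times\RR^N$ which solves (\ref{a1}), (\ref{a2}) in the
viscosity sense. There is exactly one such function
\cite[Theorem~1.1]{BtL08}, and none of its further properties will be
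assumed.

Since $p>2$, the expression
$$
\Delta_p w=|\nabla w|^{p-2}\Delta w
+(p-2)\,|\nabla w|^{p-4}\langle D^2w\,\nabla w,\nabla w\rangle\,,
$$
extended by zero where $\nabla w=0$, is a continuous function of
$(\nabla w,D^2w)$ which is non-decreasing in $D^2w$. Hence classical sub-
and supersolutions are viscosity sub- and supersolutions, and the standard
comparison principle applies. It is the only result that we quote.

\begin{prop}\label{prcp}
Let $T\ge0$ and let $\Omega\subset\RR^N$ be bounded and open. Assume that
$w_1,w_2\in\mathcal C([T,\infty)\times\overline\Omega)$ are a viscosity
subsolution and supersolution, respectively, to {\rm (\ref{a1})} in
$(T,\infty)\times\Omega$. If $w_1\le w_2$ on
$\{T\}\times\overline\Omega$ and on $[T,\infty)\times\partial\Omega$, then
$w_1\le w_2$ in $[T,\infty)\times\overline\Omega$.
\end{prop}

See \cite[Theorem~8.2]{CIL92}, which is stated for zero lateral data but
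whose proof uses only the ordering on the parabolic boundary, or
\cite[Theorem~2.1]{GGIS91}.

\subsection{Statement of the asymptotic result}

We set
$$
\PP(t):=\{x\in\RR^N:\ u(t,x)>0\}\,,\qquad
\PP_\infty:=\bigcup_{t\ge0}\PP(t)\,,\qquad
d(x):=\inf_{y\in\RR^N\setminus\PP_\infty}|x-y|\,.
$$
The following is \cite[Theorem~2]{LV07}, where $u_0$ is in addition
assumed to be Lipschitz continuous.

\begin{thm}\label{thmain}
Assume {\rm (\ref{a3})}. The sets $\PP(t)$, $t\ge0$, are open, bounded,
and non-decreasing with respect to $t$, and their union $\PP_\infty$ is
open and bounded. Moreover,
\begin{equation}\label{a4}
\lim_{t\to\infty}\left\|t^{1/(q-1)}\,u(t)-V_\infty\right\|_\infty=0\,,
\quad\mbox{ where }\quad
V_\infty(x):=\frac{q-1}{q^{q/(q-1)}}\ d(x)^{q/(q-1)}\,.
\end{equation}
\end{thm}

In our notation, $V_\infty=c\,d^\beta$. The proof goes as follows. In
Section~\ref{tm} we check that $c\,t^{-\alpha}g(x)^\beta$ is, for large
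times, a subsolution if $|\nabla g|<1$ and a supersolution if
$|\nabla g|>1$. Taking for $g$ a rounded cone gives a lower bound on $u$,
which contains both the monotonicity of $\PP(t)$ and one half of
(\ref{a4}). In Section~\ref{de} we prove that $u\le C\,t^{-\alpha}d$. This
allows us, in Section~\ref{css}, to take for $g$ an inverted cone with its
vertex outside $\PP_\infty$, and the other half of (\ref{a4}) follows.

\section{Monotonicity and localization of the positivity set}\label{tm}

We begin with the assertions on $\PP(t)$.

\begin{prop}\label{prloc}
There is $R>0$ such that $\PP(t_1)\subset\PP(t_2)\subset B(0,R)$ whenever
$0\le t_1\le t_2$.
\end{prop}

The following computation provides both the lower and the upper barriers.

\begin{lem}\label{lebar}
Let $\Omega$ be a bounded open set, and let $g$ be of class
$\mathcal C^2$ near $\overline\Omega$ and positive in $\Omega$. Put
$W_g(t,x):=c\,t^{-\alpha}g(x)^\beta$.
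\begin{itemize}
\item[(i)] If $|\nabla g|<1$ in $\overline\Omega$, then $W_g$ is a
subsolution to {\rm (\ref{a1})} in $(\sigma,\infty)\times\Omega$ for all
large $\sigma$.
\item[(ii)] If $g>0$ and $|\nabla g|>1$ in $\overline\Omega$, then $W_g$
is a supersolution to {\rm (\ref{a1})} in $(\sigma,\infty)\times\Omega$
for all large $\sigma$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} With $\zeta:=g/(qt)$ we have
$\partial_tW_g=-\zeta^\beta$ and $\nabla W_g=\zeta^\alpha\nabla g$. As
$\alpha q=\beta$ and $\alpha(p-1)=\beta+\alpha k$, it follows that
$$
\zeta^{-\beta}\,\LL W_g=|\nabla g|^q-1-\zeta^{\alpha k}\,\Delta_pg
-\alpha(p-1)\,\zeta^{\alpha k}\,\frac{|\nabla g|^p}{g}
\quad\mbox{ in }\;(0,\infty)\times\Omega\,.
$$
In both cases $|\nabla g|^q-1$ is bounded away from zero, and
$\zeta^{\alpha k}\Delta_pg\to0$ uniformly in $\Omega$ as $t\to\infty$. The
last term is non-positive, which gives (i). In case (ii) it also tends to
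zero uniformly. \qed

\begin{lem}\label{lelow}
Let $T\ge0$ and $0<\e<r$, and assume that
$\overline{B(x_0,r)}\subset\PP(T)$. There is $\sigma>0$ such that
$$
u(t,x)\ge c\,(t-T+\sigma)^{-\alpha}\,(r-\e-|x-x_0|)_+^\beta
\quad\mbox{ for }\; t\ge T \;\mbox{ and }\; x\in\RR^N\,.
$$
\end{lem}

\noindent\textbf{Proof.} The function
$g(x):=r-(|x-x_0|^2+\e^2)^{1/2}$ is smooth with $|\nabla g|<1$, and
$\Omega:=\{g>0\}\subset B(x_0,r)$. Take $\sigma$ as in
Lemma~\ref{lebar}~(i) and so large that
$c\,\sigma^{-\alpha}r^\beta\le u(T)$ in $\overline{B(x_0,r)}$. The
subsolution $W_g(t-T+\sigma,x)$ lies below $u$ for $t=T$ and vanishes for
$x\in\partial\Omega$. By Proposition~\ref{prcp} it lies below $u$ in
$[T,\infty)\times\Omega$. Since $g(x)\ge r-\e-|x-x_0|$ and $u\ge0$, the
claim follows. \qed

\medskip

\noindent\textbf{Proof of Proposition~\ref{prloc}.} The sets $\PP(t)$ are
open because $u$ is continuous. If $x_0\in\PP(t_1)$, Lemma~\ref{lelow}
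with $T=t_1$ and a small $r$ shows that $u(t,x_0)>0$ for all $t\ge t_1$.

Next, for $y\in\RR^N$, let
$$
S(x):=\frac{\kappa k}{k+1}\left(\frac{|x-y|}{\kappa}\right)^{(k+1)/k},
\qquad \kappa:=N+\frac qk\,.
$$
For $x\ne y$ we have $|\nabla S|=(|x-y|/\kappa)^{1/k}$ and
$\Delta_pS=(|x-y|/\kappa)^{q/k}$, so that $\LL S=0$. At $x=y$, any test
function $\varphi$ touching $S$ satisfies $\partial_t\varphi=0$ and
$\nabla\varphi=0$, whence $\LL\varphi=0$. Thus $S$ is a viscosity solution
to (\ref{a1}). Choose $\delta>0$, independent of $y$, such that
$S\ge\sup_Q u$ on $\partial B(y,\delta)$. If $|y|\ge R:=R_0+\delta$, then
$u_0=0$ in $\overline{B(y,\delta)}$, and Proposition~\ref{prcp} in this
ball gives $u(t,y)\le S(y)=0$ for all $t\ge0$. \qed

\section{Decay near the final zero set}\label{de}

By Proposition~\ref{prloc}, $\PP_\infty$ is an open subset of $B(0,R)$. In
particular $d\le R$, and the infimum defining $d(x)$ is attained. The next
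estimate replaces all the bounds which \cite{LV07} takes from
\cite{BtL08}, apart from the localization just proved.

\begin{prop}\label{prdec}
There is $C_0>0$ such that $u(t,x)\le C_0\,t^{-\alpha}\,d(x)$ for
$(t,x)\in Q$.
\end{prop}

It is a consequence of the two-point inequality announced in the
Introduction.

\begin{lem}\label{letwo}
For $\lambda\in(0,1)$, $s\ge0$, $t>0$, and $x,y\in\RR^N$,
\begin{equation}\label{b1}
u(s+t,x)\le\lambda\,u(s+\lambda^{p-2}t,y)+(1-\lambda)\,\|u(s)\|_\infty
+\frac{|x-y|^\beta}{(1-\lambda^k)^\alpha\,t^\alpha}\,.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Put $\theta:=1-\lambda^k>0$, $b:=(y-x)/t$, and
$$
w(\tau,z):=\lambda\,u(s+\lambda^{p-2}\tau,\,z+\tau b)
+(1-\lambda)\,\|u(s)\|_\infty+\theta^{-\alpha}|b|^\beta\,\tau
$$
for $\tau\ge0$ and $z\in\RR^N$. If $u$ is replaced by a smooth function in
the first term, the chain rule gives
$$
\LL w=\lambda^{p-1}\,(\LL u)(s+\lambda^{p-2}\tau,\,z+\tau b)
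+\left[\theta\,|\nabla w|^q+b\cdot\nabla w+\theta^{-\alpha}|b|^\beta\right].
$$
The bracket is non-negative. Indeed, $|b|\,|\xi|\le\theta|\xi|^q$ if
$|\xi|\ge(|b|/\theta)^\alpha$, and
$|b|\,|\xi|\le\theta^{-\alpha}|b|^\beta$ otherwise. The invertible affine
substitution which defines $w$ puts test functions touching $w$ from below
in correspondence with test functions touching $u$ from below. Applying
the identity to them shows that $w$ is a viscosity supersolution to
(\ref{a1}) in $Q$.

Now $w(0,z)=\lambda u(s,z)+(1-\lambda)\|u(s)\|_\infty\ge u(s,z)$, and
$w(\tau,z)\ge0=u(s+\tau,z)$ for $|z|\ge R$. Proposition~\ref{prcp} in
$B(0,R)$ therefore gives $u(s+\tau,z)\le w(\tau,z)$ in $Q$. At
$(\tau,z)=(t,x)$ this is (\ref{b1}). \qed

\medskip

\noindent\textbf{Proof of Proposition~\ref{prdec}.} Let
$v(t,x):=t^\alpha u(t,x)$. For $x\in\PP_\infty$ we use (\ref{b1}) with
$s=t$ and with $y\notin\PP_\infty$ such that $|x-y|=d(x)$. As $u$ vanishes
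at $y$ for all times,
$$
v(2t,x)\le2^\alpha(1-\lambda)\,\|v(t)\|_\infty
+\frac{2^\alpha\,d(x)^\beta}{(1-\lambda^k)^\alpha}\,.
$$
We choose $1-\lambda=2^{-\beta}d(x)/R$. Since
$1-\lambda^k\ge\min\{1,k\}\,(1-\lambda)$ and $\beta-\alpha=1$, we obtain
\begin{equation}\label{b2}
v(2t,x)\le\left(\frac{\|v(t)\|_\infty}{2R}+C_1\right)d(x)\,,\qquad
C_1:=\left(\frac{2^{\beta+1}R}{\min\{1,k\}}\right)^\alpha.
\end{equation}
This is trivially true for $x\notin\PP_\infty$ as well. For $T>0$, the
number $m:=\sup_{0<t\le T}\|v(t)\|_\infty$ is finite, and (\ref{b2}) with
$d\le R$ yields $m\le m/2+C_1R$. Hence $v\le2C_1R$ in $Q$. Inserting this
bound in (\ref{b2}) gives $v\le2C_1d$. \qed

\section{Convergence to the self-similar profile}\label{css}

We can now prove the counterpart of Lemma~\ref{lelow}.

\begin{lem}\label{leup}
Let $y\notin\PP_\infty$ and $\e>0$. There are $T\ge\sigma>0$ such that
$$
u(t,x)\le c\,(t-T+\sigma)^{-\alpha}\,\big((1+\e)\,|x-y|+\e\big)^\beta
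\quad\mbox{ for }\; t\ge T \;\mbox{ and }\; x\in\RR^N\,.
$$
\end{lem}

\noindent\textbf{Proof.} Put
$$
g(x):=(1+\e)\,|x-y|+\e\,,\qquad \rho:=\frac{c\,\e^\beta}{C_0}\,,\qquad
\Omega:=B(0,R)\setminus\overline{B(y,\rho)}\,.
$$
Take $\sigma$ as in Lemma~\ref{lebar}~(ii), and then $T\ge\sigma$ such
that $C_0R\,T^{-\alpha}\le c\,\e^\beta\sigma^{-\alpha}$. The function
$w(t,x):=W_g(t-T+\sigma,x)$ is a supersolution in
$(T,\infty)\times\Omega$. By Proposition~\ref{prdec},
$$
u(T,x)\le c\,\e^\beta\sigma^{-\alpha}\le w(T,x)
\quad\mbox{ for }\; x\in\RR^N\,.
$$
If $x\notin\Omega$, then $d(x)\le\rho$, so the same proposition and the
inequality $\sigma\le T$ give
$$
u(t,x)\le c\,\e^\beta\,t^{-\alpha}\le w(t,x)\quad\mbox{ for }\; t\ge T\,.
$$
By Proposition~\ref{prcp}, $u\le w$ holds in $[T,\infty)\times\Omega$ too.
\qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{thmain}.} In view of
Proposition~\ref{prloc}, only (\ref{a4}) remains to be proved. Both $u(t)$
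and the continuous function $V_\infty$ vanish outside $B(0,R)$. It is
therefore enough to show that
$$
t_n^\alpha\,u(t_n,x_n)\longrightarrow c\,d(x_0)^\beta
\quad\mbox{ whenever }\; t_n\to\infty \;\mbox{ and }\; x_n\to x_0\,.
$$
Pick $y\notin\PP_\infty$ with $|x_0-y|=d(x_0)$. Lemma~\ref{leup} gives
$$
\limsup_{n\to\infty}\,t_n^\alpha\,u(t_n,x_n)\le
c\,\big((1+\e)\,d(x_0)+\e\big)^\beta
$$
for every $\e>0$, and we let $\e\to0$. This settles the case $d(x_0)=0$.
If $d(x_0)>0$, take $0<\e<r<d(x_0)$. The compact set
$\overline{B(x_0,r)}$ is covered by the non-decreasing family of open sets
$\PP(t)$, so it is contained in some $\PP(T)$. Lemma~\ref{lelow} gives
$$
\liminf_{n\to\infty}\,t_n^\alpha\,u(t_n,x_n)\ge c\,(r-\e)^\beta\,,
$$
and we let $\e\to0$ and $r\to d(x_0)$. \qed

\section{Comments and open problems}

The hypothesis $q<p-1$, that is $k>0$, enters in three places. It provides
the stationary solution $S$, it makes the diffusion term small in
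Lemma~\ref{lebar}, and it gives the right sign to the surplus of
absorption $\theta$ in Lemma~\ref{letwo}.

Irregular sets $\PP_\infty$ do occur. If $u_0\le S$ and $u_0$ is positive
in a punctured neighbourhood of the centre $y$ of $S$, then $u\le S$ by
comparison, and $y$ is an isolated point of $\partial\PP_\infty$. An
exterior ball condition is thus not available in general. This is the
reason why the ball removed in Lemma~\ref{leup} is handled by
Proposition~\ref{prdec}.

Finally, we do not recover the decay of $\|\nabla u(t)\|_\infty$
established in \cite{BtL08}, which turns out not to be needed for
Theorem~\ref{thmain}. Nor does the proof give a rate in (\ref{a4}). For
this one would have to know how quickly $u$ becomes positive, and by how
much, on a given compact subset of $\PP_\infty$.

\bigskip

\noindent{\sl Keywords:} $p$-Laplacian, gradient absorption, large time
behaviour, localization, comparison principle, viscosity solutions.

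\begin{thebibliography}{99}

\bibitem{AP81} Donald G.~Aronson and Lambertus A.~Peletier,
\textit{Large time behaviour of solutions of the porous medium equation in
bounded domains}, J. Differential Equations \textbf{39} (1981), 378--412.

\bibitem{At12} Amal Attouchi, \textit{Well-posedness and gradient blow-up
estimate near the boundary for a Hamilton-Jacobi equation with degenerate
diffusion}, J. Differential Equations \textbf{253} (2012), 2474--2492.

\bibitem{BlP88} Guy Barles and Beno\^\i t Perthame, \textit{Exit time
problems in optimal control and vanishing viscosity method}, SIAM J.
Control Optim. \textbf{26} (1988), 1133--1148.

\bibitem{BtL08} Jean-Philippe Bartier and Philippe Lauren\c cot,
\textit{Gradient estimates for a degenerate parabolic equation with
gradient absorption and applications}, J. Funct. Anal. \textbf{254}
(2008), 851--878.

\bibitem{BKL04} Sa\"\i d Benachour, Grzegorz Karch, and Philippe
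Lauren\c cot, \textit{Asymptotic profiles of solutions to viscous
Hamilton-Jacobi equations}, J. Math. Pures Appl. (9) \textbf{83} (2004),
1275--1308.

\bibitem{BC81} Philippe B\'enilan and Michael G.~Crandall,
\textit{Regularizing effects of homogeneous evolution equations},
Contributions to Analysis and Geometry, 23--39, Johns Hopkins Univ. Press,
Baltimore, 1981.

\bibitem{CIL92} Michael G.~Crandall, Hitoshi Ishii, and Pierre-Louis
Lions, \textit{User's guide to viscosity solutions of second order partial
differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992),
1--67.

\bibitem{GGIS91} Yoshikazu Giga, Shun'ichi Goto, Hitoshi Ishii, and
Moto-Hiko Sato, \textit{Comparison principle and convexity preserving
properties for singular degenerate parabolic equations on unbounded
domains}, Indiana Univ. Math. J. \textbf{40} (1991), 443--470.

\bibitem{ILV11} Razvan Gabriel Iagar, Philippe Lauren\c cot, and Juan Luis
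V\'azquez, \textit{Asymptotic behaviour of a nonlinear parabolic equation
with gradient absorption and critical exponent}, Interfaces Free Bound.
\textbf{13} (2011), 271--295.

\bibitem{I87} Hitoshi Ishii, \textit{A simple, direct proof of uniqueness
for solutions of the Hamilton-Jacobi equations of eikonal type}, Proc.
Amer. Math. Soc. \textbf{100} (1987), 247--251.

\bibitem{JL26} Thalia Jeffres and Xiaolong Li, \textit{Li-Yau and Harnack
estimates for nonlinear parabolic equations}, preprint (2026),
arXiv:2610.09009.

\bibitem{Kn77} Barry F.~Knerr, \textit{The porous medium equation in one
dimension}, Trans. Amer. Math. Soc. \textbf{234} (1977), 381--415.

\bibitem{La09} Philippe Lauren\c cot, \textit{Non-diffusive large time
behaviour for a degenerate viscous Hamilton-Jacobi equation},
arXiv:0807.4657.

\bibitem{LS12} Philippe Lauren\c cot and Christian Stinner,
\textit{Convergence to separate variables solutions for a degenerate
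parabolic equation with gradient source}, arXiv:1005.3606.

\bibitem{LV07} Philippe Lauren\c cot and Juan Luis V\'azquez,
\textit{Localized non-diffusive asymptotic patterns for nonlinear
parabolic equations with gradient absorption}, J. Dynam. Differential
Equations \textbf{19} (2007), 985--1005. Numbering as in arXiv:0709.2082.

\bibitem{LY86} Peter Li and Shing-Tung Yau, \textit{On the parabolic
kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986),
153--201.

\end{thebibliography}
\end{document}
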